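\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\def\P{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coreg}{coreg}

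\title[Coregularity of general prime Fano threefolds]
{Coregularity and $\alpha$-invariants of general prime Fano threefolds of degree at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J45, 14J30, 14J28, 14B05}
\keywords{Fano threefold, coregularity, $\alpha$-invariant, K3 surface}

\begin{document}

\begin{abstract}
We prove that every effective anticanonical $\Q$-divisor on a general sextic double solid, on a general quartic threefold, or on a general complete intersection of a quadric and a cubic in $\P^5$ defines a purely log terminal pair. In particular, these threefolds have coregularity two and $\alpha$-invariant one.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $X$ be a smooth complex Fano variety. Two invariants measure how singular an effective $\Q$-divisor $\Delta\sim_{\Q}-K_X$ can be. The \emph{$\alpha$-invariant} $\alpha(X)$ is the largest number $c$ such that $(X,c\Delta)$ is log canonical for every such $\Delta$ (see \cite{CS08}). The \emph{regularity} $\reg(X)$ is the largest dimension of the dual complex of a log canonical pair $(X,\Delta)$, and the \emph{coregularity} is $\coreg(X)\coloneqq\dim X-1-\reg(X)$ (see \cite{Mor22}). Allowing only $\Delta\in|-K_X|$ gives the numbers $\reg_1(X)$ and $\coreg_1(X)$. We compute these invariants for the general prime Fano threefolds of degrees $2$, $4$, and $6$, which form the families 1.1, 1.2, and 1.3.

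An upper bound for the coregularity requires one divisor, whereas a lower bound is a statement about all divisors. Avilov, Loginov, and Przyjalkowski determined the coregularity of a general member of $100$ of the $105$ families of smooth Fano threefolds.

\begin{theorem}[{\cite[Theorem 0.1]{ALP23}}]\label{thm:1.1}
Let $X$ be a general member of a family of smooth Fano threefolds.
\begin{enumerate}
\item If the family is not one of 1.1--1.5, then $\coreg(X)=0$.
\item If the family is 1.1 or 1.2, then $\coreg(X)\geq1$.
\item If the family is 1.3 or 1.4, then $\coreg_1(X)=2$.
\item If the family is 1.5, then $\coreg(X)\leq1$.
\end{enumerate}
\end{theorem}

Assertion (2) rests on the theorem that coregularity zero is detected by $|-K_X|$ and $|-2K_X|$ \cite{FFMP22}. It does not decide between the values one and two. The generality assumption is necessary, since Zhakupov showed that every family has a member of coregularity zero \cite{Zha24}. The following question was left open in \cite{ALP23} for the families 1.1--1.5.

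\begin{question}[{\cite[Question 0.5]{ALP23}}]\label{ques:1.2}
Does a smooth Fano variety $X$ satisfy $\reg(X)=\reg_1(X)$?
\end{question}

The $\alpha$-invariant presents the same difficulty. Pukhlikov proved that $\alpha(X)=1$ for a general sextic double solid and for a general hypersurface of index one and dimension at least five \cite{Puk05}, and there are similar results for many complete intersections of large dimension (see \cite{EP14}). For a general quartic threefold, Cheltsov, Park, and Won obtained a lower bound between $\frac34$ and $1$ \cite{CPW14}. These results do not cover the complete intersection of a quadric and a cubic in $\P^5$. Our main result treats both invariants at once.

\begin{maintheorem}
Let $X$ be a general sextic double solid, a general quartic threefold, or a general complete intersection of a quadric and a cubic in $\P^5$. Then the pair $(X,\Delta)$ is plt for every effective $\Q$-divisor $\Delta\sim_{\Q}-K_X$. It is klt unless $\Delta\in|-K_X|$.
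\end{maintheorem}

Here \emph{general} refers to a nonempty Zariski open subset of the parameter space. By the Main Theorem, the dual complex of $(X,\Delta)$ is a point if $\Delta\in|-K_X|$ and is empty otherwise. This determines the coregularity and answers Question \ref{ques:1.2} for these threefolds.

\begin{corollary}\label{cor:1.3}
For $X$ as in the Main Theorem, we have
\[
\coreg(X)=\coreg_1(X)=2\quad\text{and}\quad\alpha(X)=1.
\]
\end{corollary}

It suffices to prove that $(X,\frac1nD)$ is klt for each prime divisor $D\in|-nK_X|$ with $n\geq2$. The method of maximal singularities would compare a local intersection number of two members of a movable system with the degree of $X$. Here there is only one divisor, and we use the genus of a curve section of $D$ in place of the intersection number. Lemma \ref{lem:2.2} is the required analogue of Corti's inequality \cite[Theorem 3.1]{Cor00} for the $\delta$-invariant of a reduced curve. For $n\geq3$, it forces a non-klt valuation to be tangent to a line on $X$, and Lemma \ref{lem:4.3} then shows that $D$ has multiplicity greater than $n$ along this line. This can happen only in degree six, where the birational involution attached to the line lowers $n$.

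For $n=2$, the genus bound is too weak in degree six. We restrict $D$ to the anticanonical surface with the largest order along the valuation, and we use the following nonvanishing theorem.

\begin{theorem}\label{thm:1.4}
Let $S$ be a smooth projective K3 surface, let $L$ be a divisor on $S$, and let $B\in|2L|$ be reduced. If $H^0\bigl(S,\OO_S(L)\otimes\J(S,\frac12B)\bigr)=0$, then $S$ contains eight pairwise disjoint smooth rational curves.
\end{theorem}

The number eight is sharp, as Nikulin's even sets of eight rational curves show \cite{Nik75}. We do not determine the coregularity in the families 1.4 and 1.5, where the degree is too large for our genus bound.

The paper has three further sections. Section \ref{sect:2} proves the local inequalities and lists the generality conditions. Section \ref{sect:3} proves Theorem \ref{thm:1.4} and settles the case $n=2$. Section \ref{sect:4} treats $n\geq3$ and completes the proof of the Main Theorem.

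\section{Preliminaries}\label{sect:2}

\subsection{Notation and conventions}
We work over $\C$. We follow \cite{KM98} for singularities of pairs and \cite{Laz04} for the multiplier ideal $\J(Y,\Delta)$. For a prime divisor $F$ over $Y$ and $v=\ord_F$, we write $A_Y(v)$ for the log discrepancy. For a reduced curve $R$ on a smooth surface, $\delta_p(R)$ is the $\delta$-invariant at $p$. Thus $2\delta_p(R)=\sum m(m-1)$, where $m$ runs over the multiplicities of $R$ at $p$ and at all infinitely near points.

\begin{notation}
Throughout, $X$ is a smooth sextic double solid, a smooth quartic threefold, or a smooth complete intersection of a quadric $Q$ and a cubic in $\P^5$. We set $H\coloneqq-K_X$ and $d\coloneqq H^3\in\{2,4,6\}$. Then $\Pic(X)=\Z H$ and $\dim|H|=\frac d2+2$.

A \emph{bad pair of degree $n$} consists of a prime divisor $D\in|nH|$ with $n\geq2$ and a divisorial valuation $v=\ord_F$ such that
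\[
v(D)\geq nA_X(v).
\]
Since $n\geq2$, the center of $v$ on $X$ is a point or a curve.
\end{notation}

\subsection{Restriction to a surface}
The next lemma is a standard consequence of the proof of the restriction theorem \cite[Theorem 9.5.1]{Laz04}. We need the term $v(s)$, so we include the argument.

\begin{lemma}\label{lem:2.1}
Let $Y$ be a smooth threefold, let $S\subset Y$ be a surface with Du Val singularities, and let $\Delta\geq0$ be a $\Q$-divisor whose support does not contain $S$. Let $v\neq\ord_S$ be a divisorial valuation, let $p\in S$ be a point of its center, and let $s$ be a local equation of $S$ at $p$. Then every element of $\J(S,\Delta|_S)_p$ is the restriction of a function $h\in\OO_{Y,p}$ with
\[
v(h)>v(s)+v(\Delta)-A_Y(v).
\]
\end{lemma}
\begin{proof}
Let $f\colon W\to Y$ be a log resolution of $(Y,S+\Delta)$ on which $v=\ord_F$ appears, and let $S'$ be the strict transform of $S$. Put
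\[
M\coloneqq K_{W/Y}+S'-\lfloor f^*(S+\Delta)\rfloor.
\]
Then $f_*\OO_W(M)\subset\OO_Y$, and adjunction gives $f_*\OO_{S'}(M)=\J(S,\Delta|_S)$. By local vanishing, $R^1f_*\OO_W(M-S')=0$. Hence $f_*\OO_W(M)\to\J(S,\Delta|_S)$ is surjective. The coefficient of $F$ in $-M$ is $v(s)+\lfloor v(\Delta)\rfloor+1-A_Y(v)$, which gives the inequality.
\end{proof}

\subsection{Corti's inequality for the $\delta$-invariant}
The induction below follows the proof of Corti's inequality \cite[Theorem 3.1]{Cor00}, in the form given in \cite[Lemma 2.3]{LNS26}. For positive integers $a,b$, put
\[
\phi(a,b)\coloneqq(2a-1)(2b-1)+1.
\]
This function is symmetric, takes even values, and is strictly increasing in each variable.

\begin{lemma}\label{lem:2.2}
Let $R$ be a reduced curve on a smooth surface $S$. Let $C_1,C_2\not\subset R$ be smooth curves meeting transversely at a point $p$. Let $n,a_1,a_2$ be positive integers with $a_1\leq a_2$ and $a_1\leq n$. Suppose that some prime divisor $F$ with center $p$ has log discrepancy at most zero with respect to
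\[
\frac1nR+\Bigl(1-\frac{a_1}{n}\Bigr)C_1+\Bigl(1-\frac{a_2}{n}\Bigr)C_2.
\]
Then $2\delta_p(R)\geq\phi(a_1,a_2)$. If equality holds, then:
\begin{enumerate}[(1)]
\item $\gcd(a_1,a_2)=1$;
\item $\mult_pR=2a_1$;
\item $(R\cdot C_1)_p\geq2a_2$, provided that $a_1<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of blow-ups needed to reach $F$. Blow up $p$, denote the exceptional curve by $E$, and mark strict transforms with a prime. Put $m\coloneqq\mult_pR$ and $a\coloneqq a_1+a_2-m$. The coefficient of $E$ in the crepant pullback is $1-\frac an$.

If $a\leq0$, then
\[
2\delta_p(R)\geq m(m-1)\geq(a_1+a_2)(a_1+a_2-1)=\phi(a_1,a_2)+(a_1-a_2)^2+a_1+a_2-2.
\]
Equality in the lemma forces $a_1=a_2=1$ and $m=2$, and then (1)--(3) hold.

Assume that $a\geq1$. Then $F\neq E$, so the center of $F$ is a point $q\in E$, and $2\delta_p(R)\geq m(m-1)+2\delta_q(R')$. For $i=1,2$, we have the identity
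\begin{equation}\label{eq:2.1}
m(m-1)+\phi(a_i,a)=\phi(a_1,a_2)+(m-2a_i)(m-2a_i+1).
\end{equation}
The last term is nonnegative, since it is a product of consecutive integers. If $a_1=a_2$, then (3) follows from (2), and we may assume by symmetry that $q\notin C_2'$.

Suppose that $q\in C_2'$. Then $a_1<a_2$, and hence $m\leq2a_2-2$. If $a\leq n$, induction and \eqref{eq:2.1} give $2\delta_p(R)>\phi(a_1,a_2)$. If $a>n$, raise the coefficient of $E$ to zero. Induction gives $2\delta_q(R')\geq\phi(n,a_2)\geq\phi(a_1,a_2)$. In particular $m\geq2$, and the inequality is again strict.

Suppose that $q\notin C_2'$. If $q\in C_1'$, put $c\coloneqq a_1$. Otherwise put $c\coloneqq n$, and replace $C_1'$ by a general smooth curve through $q$ with coefficient zero. Induction and \eqref{eq:2.1} give
\[
2\delta_p(R)\geq m(m-1)+\phi(c,a)\geq m(m-1)+\phi(a_1,a)\geq\phi(a_1,a_2).
\]

Assume that equality holds. Then $c=a_1$, $m\leq2a_1$, and equality holds at $q$. If $a\geq a_1$, then (2) at $q$ gives $m\geq\mult_qR'=2a_1$. If $a<a_1$, then $a<n$, and (3) at $q$ gives $m\geq(R'\cdot E)_q\geq2a_1$. Thus $m=2a_1$ and $a=a_2-a_1$. This proves (2), and (1) follows from (1) at $q$. Finally, let $a_1<n$. Then $c=a_1$ implies $q\in C_1'$. We have $(R'\cdot C_1')_q\geq2a$, by (3) at $q$ if $a\geq a_1$ and by (2) at $q$ if $a<a_1$. Hence $(R\cdot C_1)_p\geq m+2a=2a_2$.
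\end{proof}

The two parts of the next corollary play the roles of the $4n^2$-inequality and the $8n^2$-inequality for movable systems (see \cite[Chapter 2]{Puk13}).

\begin{corollary}\label{cor:2.3}
Let $R$ be a reduced curve on a smooth surface $S$, let $p\in S$, let $n\geq2$, and put $J\coloneqq\J(S,\frac1nR)_p$.
\begin{enumerate}[(1)]
\item If $J\neq\OO_{S,p}$, then $\delta_p(R)\geq2n^2-2n+2$.
\item If $\m_p\not\subset J$, then $\delta_p(R)\geq4n^2-3n+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $x\notin J$, then $w(x)+A_S(w)\leq\frac1nw(R)$ for some divisorial valuation $w$ whose center contains $p$. Since $R$ is reduced and $n\geq2$, the center is $p$. For (1), take $x=1$ and apply Lemma \ref{lem:2.2} with $a_1=a_2=n$. For (2), take a general $x\in\m_p$ and apply it with $C_2=\{x=0\}$, $a_1=n$, and $a_2=2n$. In both cases $\gcd(a_1,a_2)>1$, so $2\delta_p(R)\geq\phi(a_1,a_2)+2$.
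\end{proof}

\subsection{Generality conditions}
We use the following conditions on $X$.
\begin{enumerate}[(G1)]
\item Every member of $|H|$ has at most Du Val singularities.
\item If $d\in\{4,6\}$, then the Hilbert scheme of lines on $X$ is a smooth connected curve.
\item If $d=6$, then $Q$ is smooth, and no plane in $Q$ meets $X$ in a cubic curve with a triple point.
\item The minimal resolution of every member of $|H|$ has Picard number at most $\frac d2+3$.
\end{enumerate}
Counts like those for (G1) below also appear in \cite{CPW14,ALP23}.

\begin{lemma}\label{lem:2.4}
A general $X$ satisfies {\rm(G1)--(G3)}. A very general $X$ also satisfies {\rm(G4)}.
\end{lemma}
\begin{proof}
Condition (G2) is a special case of \cite[Th\'eor\`eme 2.1]{DM98}. For (G3), the planes in $Q$ form a three-dimensional family, and plane cubics with a triple point have codimension four.

We prove (G1). A hyperplane is tangent to a smooth nondegenerate complete intersection at only finitely many points, because the normal bundle twisted by $\OO(-1)$ is ample. Applying this to $X$, or to the branch sextic if $d=2$, shows that every $S\in|H|$ has isolated singularities. Let $d=2$. The pairs consisting of a plane and a point on it form a five-dimensional family, and a triple point of the plane section imposes six conditions on the sextic. Hence all singularities of $S$ are of type $\mathsf A$.

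Let $d\in\{4,6\}$. An isolated surface singularity in $\C^3$ is of type $\mathsf A$ or $\mathsf D$ unless its quadratic part is zero, or has rank one and the cubic part restricts to a cube on its kernel. These excluded $3$-jets have codimension nine among all $3$-jets. For $d=4$, the pairs $(p,\Pi)$ of a point and a hyperplane through it form a seven-dimensional family, and quartics induce all $3$-jets on $\Pi$ at $p$. For $d=6$, the pairs with $p\in Q$ and $\Pi\neq T_pQ$ form an eight-dimensional family, and cubics induce all $3$-jets on $Q\cap\Pi$ at $p$. Thus the excluded jets do not occur at these pairs. If $\Pi=T_pQ$, then the cubic cuts out a threefold in $\Pi$ which is smooth at $p$. The quadratic part of the equation of $S$ on it is the restriction of a form of rank four to a hyperplane, so it has rank at least two.

We prove (G4). Fix a hyperplane, and let $\mathcal S$ be the space of equations of surfaces of the given type in it with Du Val singularities. By the Torelli theorem (see \cite{Huy16}), the nonempty fibers of the period map from $\mathcal S$ to the $19$-dimensional moduli space of polarized K3 surfaces are the orbits under changes of coordinates and equations. Polarized K3 surfaces have finite automorphism groups, so these fibers all have codimension $19$. The locus where the Picard number is at least $k$ is therefore a countable union of subvarieties of codimension at least $k-1$ in $\mathcal S$. The restriction of equations from $X$ to the hyperplane is a surjective linear map. Letting the hyperplane vary, we obtain $k-1\leq\dim|H|$ for a very general $X$.
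\end{proof}

\begin{lemma}\label{lem:2.5}
Assume that $d\in\{4,6\}$ and that {\rm(G2)} holds. Then every line $L\subset X$ has normal bundle $\OO\oplus\OO(-1)$ and meets only finitely many lines on $X$. If $C\subset X$ is an irreducible curve other than a line, then the tangent line to $C$ at a general point is not contained in $X$.
\end{lemma}
\begin{proof}
The normal bundle has degree $-1$ and a one-dimensional space of sections, so it is $\OO\oplus\OO(-1)$. Its nonzero sections have no zeros. Hence the map from the universal family of lines to $X$ is unramified, and it is injective on an analytic neighborhood of each fiber. The lines close to $L$ are therefore disjoint from $L$. Since the Hilbert scheme is an irreducible curve, only finitely many lines meet $L$. The last assertion holds because the map from the family of tangent lines of $C$ is ramified along $C$.
\end{proof}

\section{Divisors of degree two}\label{sect:3}

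\subsection{Proof of Theorem \ref{thm:1.4}}
\begin{proof}[Proof of Theorem \ref{thm:1.4}]
The group $\Pic(S)$ has no torsion, so the hypothesis implies $B\neq0$. Let $\sigma\colon W\to S$ be the sequence of blow-ups in the canonical resolution of the double cover branched along $B$ (see \cite[Chapter III, Section 7]{BHPV04}). At each step, one blows up a singular point of the branch curve. The new branch curve is the strict transform, together with the exceptional curve if the multiplicity is odd. The final branch curve $B_W$ is smooth.

Write $\sigma^*B=B_W+2Z$ and $L_W\coloneqq\sigma^*L-Z$, so that $B_W\sim2L_W$. Since $(W,\frac12B_W)$ is klt, we have $\J(S,\frac12B)=\sigma_*\OO_W(K_W-Z)$. Thus $h^0(K_W+L_W)=0$. Also $h^2(K_W+L_W)=h^0(-L_W)=0$. For a component $C$ of $B_W$, put
\[
\gamma(C)\coloneqq g(C)-1+\tfrac12K_W\cdot C.
\]
The components of $B_W$ are disjoint, so Riemann--Roch and adjunction give
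\begin{equation}\label{eq:3.1}
0\geq\chi(K_W+L_W)=2+\frac14\sum_{C\subset B_W}\gamma(C).
\end{equation}

The number $C^2=2L_W\cdot C$ is even, and hence so is $K_W\cdot C$. If $C$ is exceptional, this gives $K_W\cdot C\geq0$. If $C$ comes from $B$, then $K_W\cdot C$ is the sum of the multiplicities of $C$ at the blown-up points. Consequently, $\gamma(C)=-1$ if $C$ is a $(-2)$-curve, and $\gamma(C)\geq0$ otherwise. Let $s$ be the number of $(-2)$-curves in $B_W$ which come from $B$. Their images pass through no blown-up point, so they are smooth rational connected components of $B$. Let $E_1,\dots,E_t$ be the exceptional $(-2)$-curves in $B_W$.

The curve $E_i$ is created by blowing up a point $x_i$ at which the branch curve has odd multiplicity $m_i\geq3$. Exactly one point $y_i$ of $E_i$ is blown up afterwards. Since $E_i$ is disjoint from the rest of $B_W$, every branch through $x_i$ passes through $y_i$ with the same multiplicity. Exceptional curves meet transversely, so at most one of these branches is exceptional. Hence
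\begin{equation}\label{eq:3.2}
\sum_{C\subset B}\mult_{x_i}C\geq2,
\end{equation}
where multiplicities refer to strict transforms. The branch curve has even multiplicity $m_i+1$ at $y_i$, and $y_i$ lies in the first neighborhood of $x_i$. Thus the $2t$ points $x_i,y_i$ are distinct.

For a component $C$ of $B$, put $j(C)\coloneqq\sum_i\mult_{x_i}C$. Then $K_W\cdot C\geq2j(C)$, and so $\gamma(C)\geq j(C)-1$. Call $C$ \emph{special} if $j(C)=1$ and $\gamma(C)=0$. Every nonspecial $C$ with $j(C)\geq1$ satisfies $\gamma(C)\geq\frac12j(C)$. A special curve is rational, has multiplicity one at $x_i$ and $y_i$ for a single $i$, and passes through no other blown-up point. Therefore $x_i$ is a point of $S$, the curve is smooth, and it meets the rest of $B$ only at $x_i$.

Let $t_0$ be the number of indices $i$ for which $x_i$ lies on a special curve. Summing \eqref{eq:3.2} over the other $t-t_0$ indices, and using \eqref{eq:3.1}, we obtain
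\[
-8\geq\sum_{C\subset B_W}\gamma(C)\geq-s-t+(t-t_0).
\]
Thus $s+t_0\geq8$. Choose one special curve for each of the $t_0$ indices. Together with the $s$ connected components found above, these are pairwise disjoint smooth rational curves on $S$.
\end{proof}

\subsection{Excluding bad pairs of degree two}
\begin{proposition}\label{prop:3.1}
If $X$ satisfies {\rm(G1)} and {\rm(G4)}, then $X$ has no bad pair of degree two.
\end{proposition}
\begin{proof}
Let $(D,v)$ be such a pair, with $v=\ord_F$. On a smooth model containing $F$, choose a general point of $F$ and local coordinates $z_1,z_2,z_3$ there with $F=\{z_1=0\}$. Let $p\in X$ be the image of this point. For $0\neq h\in\OO_{X,p}$, let $\nu(h)\in\Z^3$ be the lexicographically smallest exponent in the Taylor expansion of $h$. Then $\nu$ is a valuation whose first coordinate is $v$, and $\nu$ is positive on $\m_p$.

Trivialize $\OO_X(H)$ at $p$. Choose a nonzero $s\in H^0(X,\OO_X(H))$ with $\nu(s)$ maximal, and put $S\coloneqq\{s=0\}$. Then $p\in S$ and $S\neq D$. Let $\pi\colon\widetilde S\to S$ be the minimal resolution, and write $\pi^*(D|_S)=B+2\Phi$ with $B$ reduced and $\Phi\geq0$. Put $L\coloneqq\pi^*H-\Phi$. Then $B\in|2L|$, and since $\pi$ is crepant,
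\[
\OO_S(H)\otimes\J(S,\tfrac12D|_S)=\pi_*\bigl(\OO_{\widetilde S}(L)\otimes\J(\widetilde S,\tfrac12B)\bigr).
\]
By (G4), the K3 surface $\widetilde S$ does not contain eight disjoint smooth rational curves. By Theorem \ref{thm:1.4}, this sheaf has a nonzero section. Since $H^1(X,\OO_X)=0$, the section extends to some $s'\in H^0(X,\OO_X(H))\setminus\C s$.

By Lemma \ref{lem:2.1}, there is $g\in\OO_{X,p}$ with $v(s'+gs)>v(s)$. Both $s'+gs$ and $(g-g(p))s$ have larger $\nu$-value than $s$. Hence $\nu(s'+g(p)s)>\nu(s)$, contrary to the choice of $s$.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:4}

\subsection{The genus of a curve section}\label{subsec:4.1}
Let $D\in|nH|$ be a prime divisor, and let $\Lambda\subset|H|$ be a linear system with finite base locus. Assume that a point $p\in D$ is a base point, and that a general $S\in\Lambda$ is smooth. By Bertini's theorem, $R\coloneqq D|_S$ is a reduced curve on the K3 surface $S$, and $p_a(R)=\frac12dn^2+1$. If $R$ has $r$ irreducible components, then
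\begin{equation}\label{eq:4.1}
\delta_p(R)\leq\tfrac12dn^2+r.
\end{equation}
We have $r=1$ unless $\Lambda$ maps $D$ onto a curve. In that case, the components of $R$ are general fibers of the Stein factorization of this map on a resolution of $D$. They all have the same degree $e=\frac{dn}{r}$, and they all pass through $p$ because one of them does.

\begin{proposition}\label{prop:4.1}
Let $d=2$. Then $X$ has no bad pair of degree $n\geq4$. If {\rm(G4)} holds, then $X$ has no bad pair of degree three.
\end{proposition}
\begin{proof}
Let $(D,v)$ be a bad pair of degree $n\geq3$, and let $p$ be a point of the center of $v$. Let $\Lambda$ consist of the members of $|H|$ through $p$. Its base locus has at most two points, and a general $S\in\Lambda$ is smooth. By Lemma \ref{lem:2.1}, we have $1\notin\J(S,\frac1nR)_p$. Corollary \ref{cor:2.3}(1) and \eqref{eq:4.1} give
\[
r\geq n^2-2n+2>n.
\]
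Hence $e=1$, and $R$ consists of $2n$ smooth rational curves through $p$. Each such curve $C$ satisfies $n=R\cdot C\geq-2+(2n-1)$. Thus $n=3$, and any two of the six curves have intersection number one. Their intersection matrix has eigenvalues $3$ and $-3$. The Picard number of $S$ is therefore at least six, contrary to (G4).
\end{proof}

Let $d\in\{4,6\}$, and let $L\subset X$ be a line with ideal sheaf $I_L$. We say that $v$ is \emph{tangent to $L$} if the center of $v$ is $L$, or if the center is a point $p\in L$ and $v(I_L)>v(\m_p)$.

\begin{proposition}\label{prop:4.2}
Assume that $d\in\{4,6\}$ and that {\rm(G2)} and {\rm(G3)} hold. If $(D,v)$ is a bad pair of degree $n\geq3$, then $v$ is tangent to a line on $X$.
\end{proposition}
\begin{proof}
Suppose not. We first find a point $p$ of the center of $v$ and a line $\ell\not\subset X$, tangent to $X$ at $p$, such that a general hyperplane section $S=\{s=0\}$ through $\ell$ satisfies
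\begin{equation}\label{eq:4.2}
\m_{S,p}\not\subset\J(S,\tfrac1nD|_S)_p.
\end{equation}
Such a section is smooth, because $\ell\cap X$ is finite and $\ell$ contains no tangent space of $X$. By Lemma \ref{lem:2.1}, it suffices to find $x\in\m_p\subset\OO_{X,p}$ with $v(x+gs)\leq v(s)$ for all $g\in\OO_{X,p}$.

Suppose that the center is a curve $C$. Then $C$ is not a line. Take a general $p\in C$, and let $\ell$ be the tangent line to $C$ at $p$. By Lemma \ref{lem:2.5}, $\ell\not\subset X$. Let $x$ restrict to a local parameter on $C$. Since $s|_C$ vanishes to order at least two at $p$, the function $x+gs$ does not vanish along $C$. Thus $v(x+gs)=0$.

Suppose that the center is a point $p$. Put
\[
I\coloneqq\{h\in\m_p\mid v(h)>v(\m_p)\}\supset\m_p^2.
\]
If $\dim\m_p/I=1$, let $\ell$ be the tangent line defined by $I$. Then $s\in I$, and $\ell\not\subset X$ because $v$ is not tangent to a line on $X$. If $\dim\m_p/I\geq2$, let $\ell$ be any tangent line at $p$ not contained in $X$. In both cases, we can choose $x\in\m_p\setminus(I+\C s)$. Then $x+gs\notin I$, so $v(x+gs)=v(\m_p)\leq v(s)$. This proves \eqref{eq:4.2}.

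Let $\Lambda$ be the system of hyperplane sections through $\ell$. Corollary \ref{cor:2.3}(2) and \eqref{eq:4.1} give
\begin{equation}\label{eq:4.3}
r\geq\bigl(4-\tfrac d2\bigr)n^2-3n+2\geq2.
\end{equation}
Hence the projection from $\ell$ maps $D$ onto a curve. Thus $D$ is swept out by curves of degree $e$ through $p$, each lying in a plane containing $\ell$. By Lemma \ref{lem:2.5}, we have $e\geq2$. If $d=4$, then $r\leq2n$, whereas \eqref{eq:4.3} gives $r\geq2n^2-3n+2>2n$. This is a contradiction.

Let $d=6$. The quadric $Q$ contains at most two planes through $\ell$, so $e=2$ and $r=3n$. The plane of a general conic in the family is not contained in $T_pX$, since $D$ lies in no hyperplane. This plane therefore meets $T_pX$ in $\ell$. Hence the $3n$ components of $R$ are smooth conics tangent to $\ell$ at $p$. Each such conic $C$ satisfies $2n=R\cdot C\geq-2+2(3n-1)$, which is impossible.
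\end{proof}

\subsection{The multiplicity along a line}
In the rest of this section, except in the final proof, we assume that $d\in\{4,6\}$ and that (G2) and (G3) hold. For a line $L\subset X$, let $\sigma\colon Y\to X$ be its blow-up, let $E\simeq\F_1$ be the exceptional divisor, and put $N\coloneqq\sigma^*H-E=-K_Y$. Let $f$ be the class of a fiber of $E\to L$, and put $h\coloneqq-E|_E$. By Lemma \ref{lem:2.5}, the class $h$ is nef, and $h^2=h\cdot f=1$. The system $|N|$ has no base points, and
\begin{equation}\label{eq:4.4}
N|_E=h+f,\qquad N^2\cdot E=3,\qquad N^3=d-4.
\end{equation}
We write $D_Y$ for the strict transform of a divisor $D$.

\begin{lemma}\label{lem:4.3}
If $(D,v)$ is a bad pair of degree $n$ and $v$ is tangent to $L$, then $\mult_LD>n$.
\end{lemma}
\begin{proof}
Put $\mu\coloneqq\mult_LD$, and suppose that $\mu\leq n$. Then
\[
v(D_Y)\geq nA_Y(v)+(n-\mu)v(E)\geq nA_Y(v).
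\]
In particular, $v\neq\ord_E$. Choose a point $q\in E$ of the center of $v$ on $Y$, and put $p\coloneqq\sigma(q)$. Let $x\in\m_p$ restrict to a local parameter on $L$. Since $v$ is tangent to $L$, we have $v(x)<v(I_L)=v(E)$. Hence every lift of $x|_E$ to $\OO_{Y,q}$ has value $v(x)$. Put $\Delta\coloneqq\frac{1-\varepsilon}{n}D_Y$ for a small rational number $\varepsilon>0$. Applying Lemma \ref{lem:2.1} to $E\subset Y$, we obtain
\begin{equation}\label{eq:4.5}
x|_E\notin\J(E,\Delta|_E)_q.
\end{equation}

The function $x|_E$ defines the fiber $f_q$ through $q$. Write $\Delta|_E=cf_q+\Delta'$, where the support of $\Delta'$ does not contain $f_q$. The class of $\Delta|_E$ is $(1-\varepsilon)(f+\frac{\mu}{n}h)$. Intersecting with $h$ and with $f$ gives $c<2$ and $\Delta'\cdot f_q<1$. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(E,f_q+\Delta')$ is plt near $f_q$. Therefore, every divisorial valuation $w$ on $E$ whose center contains $q$ satisfies
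\[
w(x|_E)+A_E(w)-w(\Delta|_E)=\bigl(A_E(w)-w(f_q+\Delta')\bigr)+(2-c)w(f_q)>0.
\]
This contradicts \eqref{eq:4.5}.
\end{proof}

\begin{corollary}\label{cor:4.4}
If $d=4$, then $X$ has no bad pair of degree $n\geq3$.
\end{corollary}
\begin{proof}
For every line $L$ and every $D\in|nH|$, equation \eqref{eq:4.4} gives $0\leq N^2\cdot D_Y=3(n-\mult_LD)$. Now apply Proposition \ref{prop:4.2} and Lemma \ref{lem:4.3}.
\end{proof}

\subsection{The involution associated to a line}
Let $d=6$. We recall the classical involution attached to $L$ (see \cite{IP96}). Choose coordinates $x_0,x_1,y_0,\dots,y_3$ on $\P^5$ with $L=\{y=0\}$. The blow-up of $\P^5$ along $L$ is a $\P^2$-bundle over $\P^3$. It has fiber coordinates $(x_0:x_1:t)$, and maps to $\P^5$ by $(x_0:x_1:ty)$. In this bundle, $Y$ is defined by
\begin{equation}\label{eq:4.6}
\begin{aligned}
x_0l_1+x_1l_2+tk&=0,\\
x_0^2m_1+x_0x_1m_2+x_1^2m_3+tu&=0,
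\end{aligned}
\end{equation}
and $E=\{t=0\}$. Here $l_i,m_i$ are linear forms in $y$, $k$ is a quadratic form in $y$, and $u$ is linear in $x_0,x_1,t$. Since $Q$ is smooth, $l_1=l_2=k=0$ defines two reduced points of $\P^3$. They correspond to the two planes in $Q$ containing $L$.

The projection $\varphi\colon Y\to\P^3$ is given by $|N|$ and has degree two. It contracts no curve in $E$, because $N|_E$ is ample. A fiber of positive dimension is therefore the strict transform of a line meeting $L$, lying over a point with $(l_1,l_2)\neq(0,0)$, or the residual conic in one of the two planes. By Lemma \ref{lem:2.5}, there are only finitely many such fibers. Hence the covering involution $\tau\colon Y\dashrightarrow Y$ is an isomorphism away from finitely many curves.

For every divisor $M$ on $Y$, we have $M+\tau_*M=\varphi^*\varphi_*M\sim(N^2\cdot M)N$. Put $E'\coloneqq\tau_*E$. Then
\begin{equation}\label{eq:4.7}
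\tau_*N\sim N,\qquad E'\sim3N-E=3\sigma^*H-4E.
\end{equation}
Thus $G_L\coloneqq\sigma_*E'$ is a prime divisor in $|3H|$ with multiplicity four along $L$.

\begin{lemma}\label{lem:4.5}
There is no bad pair $(G_L,v)$ such that the center of $v$ is contained in $L$.
\end{lemma}
\begin{proof}
The crepant pullback of $(X,\frac13G_L)$ is $(Y,\frac13(E+E'))$. On a smooth variety, a boundary of multiplicity at most one defines a canonical pair. It therefore suffices to prove that $\mult_qE'\leq2$ for every $q\in E$. Put $y\coloneqq\varphi(q)$. If $\varphi^{-1}(y)$ is finite, then $\tau$ is an isomorphism near $q$, and $\mult_qE'\leq1$.

Suppose that $\varphi^{-1}(y)$ is a line. Near $y$, the first equation in \eqref{eq:4.6} defines a $\P^1$-bundle with fiber coordinates $(\xi:t)$. In it, $Y$ has an equation
\[
g_0\xi^2+g_1\xi t+g_2t^2=0,
\]
where $g_0,g_1,g_2$ vanish at $y$. Since $Y$ is smooth along the fiber, the form $\xi^2dg_0+\xi t\,dg_1+t^2dg_2$ is nonzero at $y$ for every $(\xi:t)$. Hence $T\coloneqq\{g_0=0\}$ is smooth at $y$, and $dg_1|_T$ and $dg_2|_T$ do not both vanish there. We have $T=\varphi_*E$ near $y$. In the chart $\xi=1$, the surface $E'$ is thus the hypersurface $g_1+g_2t=0$ in $T\times\A^1$. Its multiplicity at $q$ is at most two.

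Suppose that $\varphi^{-1}(y)$ is a conic. We may assume that $q$ has fiber coordinates $(1:0:0)$. Set $x_0=1$ and $x\coloneqq x_1$. The divisor $\varphi_*E$ is defined by the resultant $l_2^2m_1-l_1l_2m_2+l_1^2m_3$. Eliminating $l_1$ and $m_1$ by \eqref{eq:4.6}, we find that its pullback to $Y$ is $t\Psi$, where
\[
\Psi=-ul_2^2+(m_2+2xm_3)\,l_2k+tm_3k^2.
\]
Thus $E'=\{\Psi=0\}$ near $q$. The functions $l_2,k,x,t$ are local coordinates at $q$ on the strict transform of $Q$, and $l_2=k=0$ cuts out the conic on $Y$. By (G3), the conic is smooth at $q$. Hence $(m_2,u)\neq(0,0)$ at $q$, and $l_2,k$ have independent differentials on $Y$. The quadratic part $l_2(m_2(q)k-u(q)l_2)$ of $\Psi$ is therefore nonzero.
\end{proof}

\subsection{Excluding bad pairs in degree six}
We now lower the degree of a bad pair by combining the involution with convexity. The Geiser involution is used in the same way for cubic surfaces in \cite{CPW16}.

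\begin{proposition}\label{prop:4.6}
Let $d=6$. Assume that {\rm(G1)--(G3)} hold and that $X$ has no bad pair of degree two. Then $X$ has no bad pair.
\end{proposition}
\begin{proof}
Let $(D,v)$ be a bad pair of smallest degree $n\geq3$. By Proposition \ref{prop:4.2} and Lemma \ref{lem:4.3}, there is a line $L$ which contains the center of $v$ and satisfies $b\coloneqq\mult_LD-n>0$. We have $D_Y\sim nN-bE$, so \eqref{eq:4.7} gives
\[
\tau_*D_Y\sim(n-3b)N+bE.
\]
By Lemma \ref{lem:4.5}, $D\neq G_L$, and hence $\tau_*D_Y\neq E$. Thus $D'\coloneqq\sigma_*\tau_*D_Y$ is a prime divisor in $|n'H|$, where $n'\coloneqq n-3b\geq1$. In particular, $n\geq4$.

By the minimality of $n$, the pair $(X,\frac13G_L)$ is klt. The pair $(X,\frac{1}{n'}D')$ is log canonical, by minimality if $n'\geq2$, and by (G1) and inversion of adjunction if $n'=1$. Since $b>0$, the convex combination
\[
\Delta'\coloneqq\frac{n'}{n}\cdot\frac{1}{n'}D'+\frac{3b}{n}\cdot\frac13G_L
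\]
defines a klt pair. The four pairs
\[
\bigl(X,\tfrac1nD\bigr),\qquad\bigl(Y,\tfrac1nD_Y+\tfrac bnE\bigr),\qquad\bigl(Y,\tfrac1n\tau_*D_Y+\tfrac bnE'\bigr),\qquad(X,\Delta')
\]
have $\Q$-linearly trivial log canonical divisors, and they are related by pushforward along $\sigma$ and $\tau$. They are therefore crepant birational. Hence $(X,\frac1nD)$ is klt, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $n$. The set of threefolds which have a bad pair of degree $n$ is constructible in the parameter space. Indeed, it is the image of the constructible set of pairs $(X,D)$ for which $D\in|nH|$ is prime and $(X,\frac1nD)$ is not klt. By Lemma \ref{lem:2.4} and Propositions \ref{prop:3.1} and \ref{prop:4.1}, this set does not contain a very general $X$ when $n=2$, or when $d=2$ and $n=3$. In these cases, it is contained in a proper closed subset.

Let $X$ lie outside these closed subsets and satisfy (G1)--(G3). By Lemma \ref{lem:2.4}, this holds on a nonempty Zariski open set. By Proposition \ref{prop:4.1}, Corollary \ref{cor:4.4}, and Proposition \ref{prop:4.6}, the threefold $X$ has no bad pair. In other words, $(X,\frac1nD)$ is klt for every prime divisor $D\in|nH|$ with $n\geq2$. For $D\in|H|$, the pair $(X,D)$ is plt by (G1) and inversion of adjunction.

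Since $\Pic(X)=\Z H$, every effective $\Delta\sim_{\Q}H$ is a convex combination $\sum_ic_i\cdot\frac{1}{n_i}D_i$ with distinct prime divisors $D_i\in|n_iH|$. Hence every exceptional divisor over $X$ has positive log discrepancy with respect to $\Delta$, and $(X,\Delta)$ is plt. All the coefficients $\frac{c_i}{n_i}$ are less than one unless $\Delta\in|H|$, so $(X,\Delta)$ is klt in every other case.
\end{proof}

\end{document}
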